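\documentclass[11pt]{article}
\usepack{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{thm}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\mathbb{C}\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\mult}{\mathrm{mult}}

\begin{document}
\title{On the Gromov width of wonderful varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
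\noindent
We determine the Gromov width of every wonderful variety, for every K\"ahler form. It is the least area of a rational curve through a point of the open orbit. The case of rank zero is the formula for coadjoint orbits conjectured by Karshon and Tolman. The same formula holds for every smooth projective spherical variety whose open orbit $G/H$ satisfies $\dim N_G(H)/H\leq 1$, and this bound is optimal. For an arbitrary smooth projective spherical variety we reduce the Seshadri constant at a general point to that of a toric subvariety. As an application we obtain the Gromov width and the Hofer--Zehnder capacity of invariant fiberwise convex domains in cotangent bundles of compact symmetric spaces with a Euclidean factor of dimension at most one.
\end{abstract}

\tableofcontents

\section{Introduction}
A basic measure of the size of a symplectic manifold $(X^{2n},\omega)$ is its Gromov width
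$$
c_G(X,\omega):=\sup\lbrace a\ \vert\ B(a)\hookrightarrow (X,\omega)\rbrace,\qquad B(a):=\lbrace z\in\C^n\ \vert\ \pi\vert z\vert^2<a\rbrace .
$$
Since Gromov's work \cite{G85} we know that holomorphic spheres which pass through every point obstruct such embeddings. It is much harder to decide whether they are the only obstruction. For coadjoint orbits of compact Lie groups this was conjectured by Karshon and Tolman, see \cite{KT05}. The upper bound is due to Caviedes Castro \cite{CC16} and the lower bound to Fang--Littelmann--Pabiniak \cite{FLP18}.

Coadjoint orbits are the simplest \emph{multiplicity-free} manifolds, that is, Hamiltonian manifolds whose generic orbits are coisotropic. The compact K\"ahler manifolds of this kind are the smooth projective \emph{spherical} varieties \cite{HW90}: a connected complex reductive group $G$ acts, and a Borel subgroup has an open orbit. This paper solves the problem of extending the formula for coadjoint orbits to these varieties, up to a toric contribution for which the formula is false.

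Throughout, $X$ is a smooth projective spherical variety, $o$ is a point of the open $G$-orbit and $H$ is its stabilizer. For a K\"ahler form $\omega$ we put
$$
A(\omega):=\min\lbrace \omega(C)\ \vert\ C\subset X \text{ a rational curve through } o\rbrace .
$$
The group $N_G(H)/H$ is diagonalizable \cite{BP87}. Hence the closure $X_0$ of $N_G(H)^\circ\cdot o$ is the closure of a torus orbit of dimension $\dim N_G(H)/H$. We call it the \emph{toric part} of $X$. Two surfaces show what to expect.

\medskip\noindent
\textbf{The picture for surfaces.} Let $\mathrm{PGL}_2$ act diagonally on $\cp^1\times\cp^1$. Then $H\cong\C^*$, and the action of $H$ degenerates any curve through $o$ to a union of invariant curves. The only invariant curves through $o$ are the two rulings, and these are smooth. Consequently a curve of multiplicity $m$ at $o$ has area at least $mA(\omega)$. This is the inequality needed to blow up $o$ with any weight below $A(\omega)$, and it gives $c_G=A$.

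Now let $X$ be the minimal resolution of the toric cubic surface $xyz=w^3$, so that $X_0=X$. Let $\eta$ be the pullback of the hyperplane class and let $[\omega]$ be the sum of $\eta$ and a small K\"ahler class. No line of the cubic meets the open orbit, so $A(\omega)\geq2$. The volume gives $c_G\leq\sqrt{[\omega]^2}$, which is close to $\sqrt3$. Here $c_G<A$.

\medskip\noindent
\textbf{Wonderful varieties.} A smooth projective $G$-variety is \emph{wonderful} of rank $r$ if it has an open orbit whose complement consists of $r$ smooth transverse divisors with non-empty intersection, and the orbit closures are the partial intersections of these divisors. Such a variety is spherical and $N_G(H)/H$ is finite \cite[\S30]{T11}. Rank zero gives the coadjoint orbits. The compactifications of symmetric spaces by De Concini--Procesi \cite{DP83} are the best known examples of higher rank.

\begin{thm}\label{width}
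Let $X$ be a wonderful variety, or more generally a smooth projective spherical variety with $\dim N_G(H)/H\leq1$. Then for every K\"ahler form $\omega$
$$
c_G(X,\omega)=A(\omega).
$$
\end{thm}

\noindent
The cubic surface shows that the bound on $\dim N_G(H)/H$ cannot be raised. The proof also locates a curve which attains the minimum, so that the width can be read off in examples.

\begin{Corollary}\label{examples}
\begin{itemize}
\item[(i)] Let $X$ be the wonderful compactification of a simple adjoint group with highest root $\theta$. If $[\omega]$ corresponds to the strictly dominant real weight $\lambda$, then $c_G(X,\omega)=\langle\lambda,\theta^\vee\rangle$.
\item[(ii)] Let $X\subset\prod_{k=1}^{n-1}\mathbb P(\mathrm{Sym}^2\Lambda^k\C^n)$, $n\geq 3$, be the variety of complete quadrics, and let $\mu_k$ be the hyperplane classes of the factors. If $[\omega]=\sum a_k\mu_k$ with all $a_k>0$, then $c_G(X,\omega)=\sum a_k$.
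\end{itemize}
\end{Corollary}

\noindent
\textbf{From spherical to toric.} For a subvariety $Z\subset X$ through $o$, the Seshadri constant is
$$
\varepsilon(Z,\omega):=\inf\left\lbrace \frac{\omega(C)}{\mult_oC}\ \Big\vert\ C\subset Z\text{ an irreducible curve through } o\right\rbrace ,
$$
with $\inf\emptyset=\infty$. Theorem \ref{width} is a consequence of the following statement, in which $H$ is arbitrary.

\begin{thm}\label{seshadri}
For every smooth projective spherical variety $X$ and every K\"ahler form $\omega$,
$$
\min\lbrace A(\omega),\varepsilon(X_0,\omega)\rbrace=\varepsilon(X,\omega)\leq c_G(X,\omega)\leq A(\omega).
$$
\end{thm}

\noindent
We do not determine the width when $\varepsilon(X_0,\omega)<A(\omega)$. That case contains the problem for toric manifolds, where no general formula is known, see \cite{I26}.

\medskip\noindent
\textbf{Convex domains in cotangent bundles.} Let $M$ be a compact Riemannian symmetric space and $F:TM\to\R$ a Finsler metric which is invariant under the identity component of the isometry group. We only ask that $F$ is fiberwise convex, positively homogeneous and positive off the zero-section. It need not be smooth or reversible. Put
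$$
D_FM:=\lbrace (x,p)\in T^*M\ \vert\ p(v)<F(v)\ \ \forall\, v\in T_xM\setminus\lbrace0\rbrace\rbrace .
$$
Let $\ell_0(F)$ be the least $F$-length of a non-constant contractible closed geodesic of $M$. If the Euclidean factor of $M$ is one-dimensional, let $\ell_1(F)$ be the sum of the $F$-lengths of a prime closed geodesic tangent to this factor and of its reverse. If there is no Euclidean factor, put $\ell_1(F)=\infty$.

\begin{thm}\label{finsler}
Assume that $\dim M\geq2$ and that the Euclidean factor of $M$ has dimension at most one. Then
$$
c_G(D_FM,\dd\lambda)=c_{HZ}(D_FM,\dd\lambda)=\min\lbrace\ell_0(F),\ell_1(F)\rbrace .
$$
\end{thm}

\noindent
Bimmermann computed both capacities for one distinguished domain over each Hermitian symmetric space \cite{B24} and each symmetric $R$-space \cite{B25}. These are the domains that compactify to Hermitian symmetric spaces. Theorem \ref{width} provides enough compactifications to approximate every invariant convex domain.

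\medskip\noindent
\textbf{Method and earlier work.} The strategy for Theorem \ref{finsler} comes from \cite{B24}. There, a disc bundle is identified with the complement of a divisor by matching moment maps, and capacities are read off from spheres in the compactification. Theorems \ref{width} and \ref{seshadri} rest on a reduction to rank one, which resembles the use of polyspheres in \cite{B24}. A spherical variety has no polyspheres in general, and we use fixed loci of subtori of $H$ instead, as Brion does in \cite{Br97}. On these loci the coisotropy of the action becomes a dimension inequality. The main new point, Proposition \ref{smooth}, is that this inequality rules out singular invariant curves through $o$ outside the toric part.

The upper bound $c_G\leq A$ is known \cite{BCF22,Lu06}. The passage from Seshadri constants to balls is due to McDuff--Polterovich \cite{MP94}, and the degeneration of cycles by a solvable group to Hirschowitz \cite{H84}. Minimal rational curves on wonderful group compactifications and complete symmetric varieties were described by Brion--Fu \cite{BF15} and Brion--Kim--Perrin \cite{BKP}, who use curves invariant under a Borel subgroup of $H$. For symmetric $H$, Proposition \ref{smooth}(ii) recovers their highest weight curves. Outside the spherical setting, the equality $c_G=A$ is known for Bott--Samelson varieties and their generalizations \cite{BCF24,BS26}. Those proofs, like that of \cite{FLP18}, use Newton--Okounkov bodies, which we do not need.

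\medskip\noindent
\textbf{Outline.} Section \ref{prelim} collects facts on fixed loci, balls and Gromov--Witten invariants. In Section \ref{curves} we prove that invariant curves are smooth at $o$. Section \ref{capacities} contains the proofs of the three theorems and of the corollary.

\section{Preliminaries}\label{prelim}

\subsection{Fixed loci of tori}
For a linear algebraic group $H$ we write $H^\circ$ for the identity component and $H^u$ for the unipotent radical. For a connected reductive group $G$, let $\nu(G)$ be the number of positive roots. It is the dimension of the flag variety and also of a maximal unipotent subgroup. If $G/H$ is spherical, then $H$ has finitely many orbits on the flag variety \cite{Br86,V86}, and $N_G(H^\circ)=N_G(H)$ \cite{BP87}. We will also use that orbits of unipotent groups on quasi-affine varieties are closed, and that closed subgroups of unipotent groups are connected.

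\begin{Lemma}\label{fixed}
Let $G/H$ be spherical with $H$ connected, and let $S\subset H$ be a torus. Put $G':=Z_G(S)$ and $H':=Z_H(S)$. Then the component of the fixed locus $(G/H)^S$ through the base point is $G'/H'$, and
$$
\dim H'/S\geq\nu(G').
$$
\end{Lemma}

\begin{proof}
The group $G'$ is connected reductive and $H'$ is connected. Suppose a connected linear algebraic group $\Gamma\supset S$ acts transitively on a variety $O$, and let $x\in O^S$. The surjection $\mathrm{Lie}(\Gamma)\to T_xO$ remains surjective on $S$-invariants. So the $Z_\Gamma(S)$-orbits in the smooth variety $O^S$ are open, and they are its finitely many components. For $O=G/H$ this is the first claim.

Now apply the same remark to each $H$-orbit in the flag variety of $G$. It follows that $H'$ has finitely many orbits on the $S$-fixed locus. Each component of this locus is a flag variety of $G'$, and so contains an open orbit of $H'/S$.
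\end{proof}

\noindent
Recall also that if $B_H\subset H$ is a Borel subgroup containing $S$, then $B_H\cap H'$ is a Borel subgroup of $H'$.

\subsection{Balls from singular potentials}
We normalize $\dd^c\varphi:=-\frac1{4\pi}\dd\varphi\circ J$, so that $\dd\dd^c=\frac{i}{2\pi}\partial\bar\partial$. With the form $\dd\dd^c\log(s^2+\vert z\vert^2)$, the set $\lbrace\vert z\vert<r\rbrace\subset\C^n$ is symplectomorphic to $B(r^2/(s^2+r^2))$. The next lemma is a version of the construction in \cite{MP94} in terms of potentials. We write $\widetilde{\max}$ for a regularized maximum. It preserves smoothness and strict plurisubharmonicity, and it equals the maximum where the two arguments differ by at least $1$.

\begin{Lemma}\label{ball}
Let $(Z,\omega)$ be a K\"ahler manifold and $o\in Z$. Let $\psi$ be a smooth function on $Z\setminus\lbrace o\rbrace$ which vanishes outside a compact subset of $Z$. Suppose that $\omega+\dd\dd^c\psi>0$, and that $\psi=a\log\vert z\vert^2+O(1)$ in coordinates centered at $o$. Then $c_G(Z,\omega)\geq a$.
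\end{Lemma}

\begin{proof}
Near $\lbrace\vert z\vert\leq R\rbrace$ write $\omega=\dd\dd^c\rho$ and put $u:=\rho+\psi$. Fix $0<b<a$ and put $u_s:=b\log(s^2+\vert z\vert^2)+c$. Choose $c$ such that $u_s<u-1$ on $\lbrace\vert z\vert=R\rbrace$ for all $s\in[0,1]$. As $b<a$, there is $r\in(0,R)$ with $u_s\geq u_0>u+1$ on $\lbrace0<\vert z\vert\leq r\rbrace$.

For $s>0$, replace $u$ by $\widetilde{\max}(u,u_s)$ on $\lbrace\vert z\vert\leq R\rbrace$. We obtain a smooth K\"ahler form on $Z$ which contains $B(br^2/(s^2+r^2))$. It differs from $\omega$ by $\dd\dd^c$ of a smooth function with compact support. By Moser's argument along the linear path, the two forms are symplectomorphic. Let $s\to0$ and then $b\to a$.
\end{proof}

\begin{Lemma}\label{pole}
Let $X$ be a smooth projective spherical variety and $0<a<\varepsilon(X,\omega)$. Then $(X,\omega)$ carries a function $\psi$ as in Lemma \ref{ball}. In particular $c_G(X,\omega)\geq\varepsilon(X,\omega)$.
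\end{Lemma}

\begin{proof}
Let $\pi:\tilde X\to X$ be the blow-up of $o$ and $E$ the exceptional divisor. Spherical varieties are rational, so $H^2(\tilde X,\R)$ is spanned by divisors and the K\"ahler cone is the ample cone. The class $\pi^*[\omega]-t[E]$ is K\"ahler for small $t>0$ and nef for $t=\varepsilon(X,\omega)$. By Kleiman's theorem it is K\"ahler for $t=a$. The Poincar\'e--Lelong formula and the $\partial\bar\partial$-lemma show that a K\"ahler form in this class equals $\omega+\dd\dd^c\psi$ off $E$, with $\psi=a\log\vert z\vert^2+O(1)$.
\end{proof}

\subsection{Curves of least area}
The upper bounds come from the following theorem. For (i) see \cite{G85,Lu06}. Part (ii) follows from the divisor axiom and \cite[Thm.\ 1.10]{Lu06}, in the form stated in \cite[Sec.\ 4.3]{B24}.

\begin{Theorem}\label{lu}
Let $(X,\omega)$ be a closed symplectic manifold. Assume that some genus zero Gromov--Witten invariant $\mathrm{GW}_\beta([pt],\ldots)$ is non-zero.
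\begin{itemize}
\item[(i)] We have $c_G(X,\omega)\leq\omega(\beta)$.
\item[(ii)] If $\dim X\geq4$ and $D\subset X$ is a closed connected oriented submanifold of codimension two with $[D]\cdot\beta\neq0$, then $c_{HZ}(X\setminus D,\omega)\leq\omega(\beta)$.
\end{itemize}
\end{Theorem}

\noindent
Apart from this, we only use that $c_{HZ}$ is monotone, scales linearly with $\omega$ and satisfies $c_G\leq c_{HZ}$. The non-vanishing we need is due to Koll\'ar \cite{K98} and Ruan \cite{R99}. We recall the argument, since we need to know the class.

\begin{Lemma}\label{gw}
Let $\beta$ be the class of a rational curve through $o$ of area $A(\omega)$. Then some invariant $\mathrm{GW}_\beta([pt],\ldots)$ is non-zero.
\end{Lemma}

\begin{proof}
Let $\mathcal F\subset\overline{\mathcal M}_{0,1}(X,\beta)$ be the fiber of the evaluation map over $o$. A stable map $f\in\mathcal F$ has a non-constant component through $o$, which uses up all the area. By stability, the domain of $f$ is $\cp^1$, and $f$ is birational onto its image. The vector fields from $\g$ span $f^*TX$ at the marked point. Hence all summands of $f^*TX$ have non-negative degree, and $H^1(f^*TX(-1))=0$.

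So $\mathcal F$ is a non-empty smooth projective variety of the expected dimension $d$, and it is cut out transversely. Let $\eta$ be a very ample class and $\kappa\in H^2(\mathcal F)$ the integral of $\eta^2$ along the universal curve. Then $\mathrm{GW}_\beta([pt],\eta^2,\ldots,\eta^2)=\int_{\mathcal F}\kappa^d$, with $d$ insertions of $\eta^2$. This is positive, because $\kappa$ is the pullback of an ample class under the finite map from $\mathcal F$ to the Chow variety.
\end{proof}

\section{Invariant curves through a general point}\label{curves}
Fix a Borel subgroup $B_H\subset H^\circ$ and a maximal torus $T\subset B_H$. The goal of this section is the following result.

\begin{Proposition}\label{smooth}
Let $C\subset X$ be an irreducible $B_H$-invariant curve through $o$. If $B_H$ fixes $C$ pointwise, then $C\subset X_0$. Otherwise the following holds.
\begin{itemize}
\item[(i)] The curve $C$ is rational and smooth at $o$.
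\item[(ii)] If $H$ is reductive and $\g=\h\oplus\mathfrak m$ is an $H$-invariant splitting, then $C$ is the closure of $\exp(\C\xi)\cdot o$ for a highest weight vector $\xi\in\mathfrak m$ of non-zero weight.
\end{itemize}
\end{Proposition}

\subsection{Pointwise fixed curves}
The Zariski tangent space at $o$ of the fixed locus of $B_H$ lies in $(\g/\h)^{B_H}$. Since $H^\circ/B_H$ is complete, a vector fixed by $B_H$ is fixed by $H^\circ$. Therefore
$$
(\g/\h)^{B_H}=\lbrace\xi\in\g\ \vert\ [\h,\xi]\subset\h\rbrace/\h=T_o\big(N_G(H)^\circ\cdot o\big).
$$
The orbit $N_G(H)^\circ\cdot o$ is fixed pointwise by $B_H$. So it agrees with the fixed locus near $o$, and a pointwise fixed irreducible curve through $o$ lies in $X_0$.

\subsection{Proof of Proposition \ref{smooth}(i)}
Assume that $B_H$ acts non-trivially on $C$. Then $C$ has a dense orbit, so its normalization is $\cp^1$. We proceed in four steps.
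\begin{itemize}
\item[(1)] Describe the singularity of $C$ at $o$ by the weights of $T$ on the Zariski tangent space $T_oC$.
\item[(2)] Reduce to the case that $H$ has rank one.
\item[(3)] Treat the case that $H$ is solvable.
\item[(4)] Treat the case that $\h$ has Levi factor $\sll$.
\end{itemize}
Let $C'\subset G/H^\circ$ be an irreducible component of the preimage of $C$ which contains the base point. It is again $B_H$-invariant.

\medskip\noindent
\textbf{Step (1).} We first show that $T$ acts non-trivially on $C$. Suppose it acts trivially. The map from $\mathrm{Lie}(B_H)$ to vector fields on $\cp^1$ is $T$-equivariant, so it kills all weight spaces of non-zero weight. Hence the Cartan subgroup $H':=Z_{H^\circ}(T)=T\times H'^u\subset B_H$ acts non-trivially on $C'$.

By Lemma \ref{fixed} with $S=T$, we have $C'\subset G'/H'$, and $H'^u$ is a maximal unipotent subgroup of $G'$. So $G'/H'=(G'/T)/H'^u$ is quasi-affine. A one-dimensional $H'^u$-orbit in $C'$ is then closed, hence equal to $C'$. This is impossible, as the base point is fixed.

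Thus $T$ has exactly two fixed points on $\cp^1$. They have different images in $X$. Indeed, a $T$-linearized ample bundle on $X$ pulls back to a bundle of positive degree, whose weights at the two points differ. So $o$ has a single preimage in $\cp^1$, and the germs of $C$ and $C'$ at the base points are isomorphic.

Choose a coordinate $t$ on $\cp^1$ that vanishes at this preimage and in which $T$ acts by a character $\chi\neq0$. The completed local ring of $C$ at $o$ is a $T$-invariant subring of finite codimension in $\C[[t]]$. It is therefore spanned by the monomials $t^s$, with $s$ in a numerical semigroup. The weights of $T_oC\subset\g/\h$ are the $s\chi$, where $s$ runs through the minimal generators of this semigroup. If $C$ is singular at $o$, there are at least two minimal generators and none of them is $1$. In summary:
\begin{equation}\label{weights}
\parbox{0.82\textwidth}{All weights of $T_oC$ are positive multiples of $\chi$. If $C$ is singular at $o$, then $T_oC$ has two distinct weights which are both different from $\chi$.}
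\end{equation}

\medskip\noindent
\textbf{Step (2).} The torus $S:=(\ker\chi)^\circ$ fixes $C'$ pointwise. By Lemma \ref{fixed} we may replace $(G,H,B_H,C)$ by $(G'/S,\,H'/S,\,(B_H\cap H')/S,\,C')$. From now on $H$ is connected, $T$ is one-dimensional, $C$ is a curve in $G/H$, and
\begin{equation}\label{dim}
\dim H\geq\nu(G).
\end{equation}
Either $H$ is solvable, or $\h=\sll\ltimes\h^u$.

\medskip\noindent
\textbf{Step (3).} Let $H=T\ltimes H^u$ be solvable. Choose a Borel subgroup $B\supset H$ of $G$, and a maximal torus of $B$ containing $T$. Put $U:=B^u$. By \eqref{dim}, the subgroup $H^u\subset U$ has codimension at most one. In particular it is normal and contains $[U,U]$. For a simple root $\alpha$, let $P_\alpha\supset B$ be the minimal parabolic subgroup.

Let $\bar C$ be the closure of the image of $C$ in $G/B$. A general point $y\in\bar C$ lies in a Schubert cell $UwB/B$. Its $H^u$-orbit has dimension at least $\ell(w)-1$ and lies in $\bar C$.

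\smallskip\noindent
\emph{The case that $H^u$ acts trivially on $\bar C$.} Then $\ell(w)\leq1$. If $w=1$, then $C\subset B/H$, and the non-zero weight spaces of $\mathrm{Lie}(B)/\h$ have total dimension at most one. If $w=s_\alpha$, then $H^u$ is the stabilizer $U_y=P_\alpha^u$ and $C\subset P_\alpha/H$. The only weights of $\mathrm{Lie}(P_\alpha)/\h$ that can be non-zero are $\pm\alpha\vert_T$. In both cases at most one positive multiple of $\chi$ occurs, and $C$ is smooth at $o$ by \eqref{weights}.

\smallskip\noindent
\emph{The case that $H^u$ acts non-trivially on $\bar C$.} Then $\bar C$ is the closure of $H^u\cdot y$ and $\ell(w)\in\lbrace1,2\rbrace$. We claim that $\bar C$ is smooth. If $w=s_\alpha$, then $\bar C=P_\alpha/B\cong\cp^1$. So let $w=s_\alpha s_\beta$.

If $\alpha\perp\beta$, the Schubert surface is $\cp^1\times\cp^1$ and $U$ acts on the cell $\C^2$ by translations. Then $\bar C$ is the closure of an affine line, which is smooth.

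Suppose $\alpha\not\perp\beta$. As $H^u$ is not transitive on the cell, it contains the connected group $U_y$. Being normal, it contains $U\cap wUw^{-1}$. The positive roots missing from this group are $\alpha$ and $s_\alpha\beta$, and the second is not simple. Hence $H^u=P_\alpha^u$. Write $y=p\,s_\beta B$ with $p\in P_\alpha$. Since $p$ normalizes $H^u$, we get $\bar C=p\cdot P_\beta/B\cong\cp^1$. This proves the claim.

Stabilizers in $H^u$ are connected, so the open $H^u$-orbit of $C$ maps bijectively to that of $\bar C$. Thus $C\to\bar C$ is birational. The local ring of $C$ at $o$ dominates a discrete valuation ring with the same field of fractions, so the two rings are equal. Hence $C$ is smooth at $o$.

\medskip\noindent
\textbf{Step (4).} Let $\h=\sll\ltimes\h^u$, where the Levi factor is chosen to contain $\mathrm{Lie}(T)$. We identify weights with integers in such a way that the root vector $e\in\sll\cap\mathrm{Lie}(B_H)$ has weight $2$. Let $V_m$ be the irreducible $\sll$-module of highest weight $m$.

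By Borel--Tits \cite{BT71} there is a parabolic subgroup $Q\supset H$ with $H^u\subset Q^u$. If $H$ is reductive we take $Q=G$. Choose a Levi subgroup $G_0\subset Q$ whose Lie algebra $\g_0$ contains $\sll$. Choose $z$ in the center of $\g_0$ such that the eigenspaces of $\mathrm{ad}_z$ form a grading $\g=\bigoplus_{d\in\mathbb Z}\g_d$ with $\q=\g_{\geq0}$ and $\q^u=\g_{>0}$. Inequality \eqref{dim} becomes
\begin{equation}\label{three}
\nu(G_0)+\dim\q^u/\h^u\leq3 .
\end{equation}
As $\nu(G_0)\geq1$, the $\sll$-module $\q^u/\h^u$ is either trivial or $V_1$.

\begin{Lemma}\label{one}
At most one $m>0$ occurs as a highest weight in $\q/\h\cong(\g_0/\sll)\oplus(\q^u/\h^u)$.
\end{Lemma}

\begin{proof}
By \eqref{three}, the type of $\g_0$ is $A_1$, $A_1^2$, $A_1^3$ or $A_2$. In type $A_1$ the module $\g_0/\sll$ is trivial, so only $m=1$ can occur. In the other types $\q^u/\h^u$ is trivial. For $A_1^2$ and $A_1^3$ only $m=2$ can occur. For $A_2$, the quotient $\mathfrak{sl}_3/\sll$ is $V_1\oplus V_1\oplus V_0$ or $V_4$.
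\end{proof}

\begin{Lemma}\label{occurs}
We have $\chi>0$, and every weight $m\neq\chi$ of $T_oC$ is a highest weight of $\q/\h$.
\end{Lemma}

\begin{proof}
The space $T_oC\subset\g/\h$ is $B_H$-invariant, so it contains a weight vector killed by $e$. Its weight is non-negative, and \eqref{weights} gives $\chi>0$.

The Lie algebra $\C e\oplus\h^u$ acts on $\cp^1$ by nilpotent vector fields which vanish at $t=0$. These are the multiples of $t^2\partial_t$, and they have weight $-\chi<0$. So $e$ acts trivially. Let $\n\subset\h^u$ be the kernel of the action of $\h^u$. Then $\h^u/\n$ is zero or a line of weight $-\chi$. Both $e$ and $\n$ annihilate $T_oC$.

Let $v\in T_oC$ be a weight vector of weight $m\neq\chi$, and lift it to $\xi\in\g$ of weight $m$. If $\xi\in\q$, then $v$ is a highest weight vector of $\q/\h$ and we are done. Otherwise let $\xi_{-d}\neq0$, with $d>0$, be the component of $\xi$ of lowest degree. It has weight $m$, because $z$ commutes with $\sll$.

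Fix a non-degenerate invariant symmetric form on $\g$. The element $z$ is orthogonal to $[\g_0,\g_0]$ and to $\q^u$, and hence to $\h$. Let $x\in\n\cap\g_{\geq d}$ have component $x_d$ in degree $d$. Since $\n$ annihilates $v$, we have $[x,\xi]\in\h$. Therefore
$$
0=\langle z,[x,\xi]\rangle=\langle z,[x_d,\xi_{-d}]\rangle=\langle[z,x_d],\xi_{-d}\rangle=d\,\langle x,\xi_{-d}\rangle .
$$
So $\langle\cdot,\xi_{-d}\rangle$ defines a non-zero functional on $\g_{\geq d}/(\n\cap\g_{\geq d})\subset\q^u/\n$, and $-m$ is a weight of $\q^u/\n$. As $m\neq\chi$, it is a weight of $\q^u/\h^u$. This forces $\q^u/\h^u\cong V_1$ and $m=1$, which is then a highest weight of $\q/\h$.
\end{proof}

\noindent
By the two lemmas, $T_oC$ has at most one weight different from $\chi$. So $C$ is smooth at $o$ by \eqref{weights}. This completes the proof of part (i).

\subsection{Proof of Proposition \ref{smooth}(ii)}
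We return to the original pair $(G,H)$ and assume that $H$ is reductive. Then $G/H$ is affine. As in Step (1), closedness of unipotent orbits shows that $B_H^u$ fixes $C$ pointwise.

The map $\mathfrak m\to G/H$, $\xi\mapsto\exp(\xi)\cdot o$, is $H$-equivariant and biholomorphic near $0$. In this chart $C$ is parametrized by $\sum_{k\geq1}t^k\xi_k$, where $\xi_k\in\mathfrak m$ has weight $k\chi$ and is fixed by $B_H^u$. By part (i), $\xi_1\neq0$. All $\xi_k$ lie in $\mathfrak m^S\cong\g'/\h'$, and $H'/S$ is reductive of rank one.

If $H'/S$ is a torus, then $\nu(G')\leq1$ by \eqref{dim}, so $\g'/\h'$ has only one weight which is a positive multiple of $\chi$. Otherwise Lemma \ref{one} applies with $Q=G'/S$, and $\g'/\h'$ has only one positive highest weight. In both cases $\xi_k=0$ for $k\geq2$. \qed

\section{Computing the capacities}\label{capacities}

\subsection{Proof of Theorems \ref{width} and \ref{seshadri}}
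We may assume $\dim_\C X\geq2$. The inequalities $\varepsilon(X,\omega)\leq c_G(X,\omega)\leq A(\omega)$ follow from Lemma \ref{pole}, Lemma \ref{gw} and Theorem \ref{lu}(i). It remains to compute $\varepsilon(X,\omega)$.

Let $A_H(\omega)\in(0,\infty]$ be the least area of an irreducible $B_H$-invariant curve through $o$ on which $B_H$ acts non-trivially. Such curves are rational, so
\begin{equation}\label{chain}
\varepsilon(X,\omega)\leq\min\lbrace A(\omega),\varepsilon(X_0,\omega)\rbrace\leq\min\lbrace A_H(\omega),\varepsilon(X_0,\omega)\rbrace .
\end{equation}
Let $a\geq0$ be a real number not exceeding the right-hand side. The group $B_H$ acts on the blow-up $\pi:\tilde X\to X$ of $o$. We claim that $\alpha:=\pi^*[\omega]-a[E]$ is non-negative on every irreducible $B_H$-invariant curve in $\tilde X$.

This is clear for curves in $E$. Any other such curve is the strict transform of an invariant curve $C\subset X$, and $\alpha$ takes the value $\omega(C)-a\,\mult_oC$ on it. If $o\notin C$, this is positive. If $o\in C$, then by Proposition \ref{smooth} either $C\subset X_0$, or $\mult_oC=1$ and $\omega(C)\geq A_H(\omega)$. In both cases the value is non-negative.

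Now let $\tilde C\subset\tilde X$ be any irreducible curve. By Borel's fixed point theorem, the closure of its $B_H$-orbit in the Chow variety contains a fixed cycle, as in \cite{H84}. This cycle is effective and homologous to $\tilde C$. Its components are invariant, because $B_H$ is connected. Hence $\alpha(\tilde C)\geq0$. This means $\varepsilon(X,\omega)\geq a$, so equality holds throughout \eqref{chain}. Theorem \ref{seshadri} follows.

If $X_0$ is a point, then $\varepsilon(X_0,\omega)=\infty$, and we put $\omega(X_0):=\infty$. If $X_0$ is a curve, it is rational and smooth at $o$, so $\varepsilon(X_0,\omega)=\omega(X_0)\geq A(\omega)$. In both cases
\begin{equation}\label{formula}
c_G(X,\omega)=\varepsilon(X,\omega)=A(\omega)=\min\lbrace A_H(\omega),\omega(X_0)\rbrace .
\end{equation}
This proves Theorem \ref{width}. \qed

\begin{proof}[Proof of Corollary \ref{examples}]
In both cases $H$ is reductive and $\g/\h$ is a non-trivial irreducible $H^\circ$-module. By \eqref{formula} and Proposition \ref{smooth}(ii), the width is the area of the curve defined by the highest weight line.

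In (i) this curve is the closure of $t\mapsto\exp(te_\theta)$. For integral $\lambda$, the class $[\omega]$ is the pullback of the hyperplane class of $\mathbb P(\mathrm{End}\,V_\lambda)$, where $V_\lambda$ has highest weight $\lambda$ \cite{DP83}. The area is the degree of the polynomial $\exp(te_\theta)\in\mathrm{End}\,V_\lambda$. This is the largest eigenvalue of $\theta^\vee$ on $V_\lambda$, namely $\langle\lambda,\theta^\vee\rangle$. The area is linear in $\lambda$, so the formula holds for real weights as well.

In (ii) the curve is the closure of $t\mapsto\mathrm{id}+t\,vv^T$, with $v\neq0$ and $v^Tv=0$. As $vv^T$ has rank one, the $k$-th exterior power has degree one in $t$ for $1\leq k\leq n-1$. So each $\mu_k$ takes the value $1$ on the curve.
\end{proof}

\subsection{A symplectic identification}
Write $M=K/L$, where $K$ is the identity component of the isometry group. Let $\vartheta$ be the involution of $K$ and $\mathfrak k=\mathfrak l\oplus\p$ the associated splitting. Fix a maximal abelian subspace $\ka\subset\p$, with Weyl group $W$. We regard an invariant Finsler metric as an $L$-invariant function on $\p$. It is determined by its $W$-invariant restriction to $\ka$.

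The variety $M_\C:=G/H$, with $G=K^\C$ and $H=L^\C$, is affine and spherical \cite[\S26]{T11}. Put $\zeta(v):=\exp(-iv)H$ for $v\in\p$. By the polar decomposition, $[k,v]\mapsto k\,\zeta(v)$ is a diffeomorphism $K\times_L\p\to M_\C$. Let $\mathrm{pr}:M_\C\to M$ be the resulting projection. The next lemma takes the place of the diagonal embedding of \cite{B24}. As there, the map intertwines the moment maps and is computed with spectral functions of the curvature.

\begin{Lemma}\label{identify}
Let $\varphi$ be a smooth $K$-invariant strictly plurisubharmonic function on $M_\C$ and put $f:=\varphi\circ\zeta$. Suppose that $f-4\pi F$ is bounded, where $F:\p\to\R$ is continuous, positively homogeneous and positive off $0$. Then $F$ is an invariant Finsler metric, and there is a $K$-equivariant symplectomorphism
$$
(M_\C,\dd\dd^c\varphi)\cong(D_FM,\dd\lambda).
$$
\end{Lemma}

\begin{proof}
Let $g\mapsto\bar g$ be the conjugation of $G$ that fixes $K$. The antiholomorphic involution $gH\mapsto\vartheta(\bar g)H$ sends $k\,\zeta(v)$ to $\vartheta(k)\zeta(v)$. It preserves $\varphi$, so it reverses the sign of $\dd^c\varphi$. It also fixes $\zeta(\p)$ pointwise. Hence $\dd^c\varphi$ vanishes on this fiber of $\mathrm{pr}$, and by invariance on all fibers. So there is a unique fiber preserving map $\Phi:M_\C\to T^*M$ with $\Phi^*\lambda=\dd^c\varphi$. It is equivariant, and it is a local diffeomorphism because $\dd\dd^c\varphi$ is symplectic.

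We compute $\Phi$ on $\zeta(\p)$. Let $R:=-\mathrm{ad}_v^2\vert_\p\geq0$ be the curvature operator of $v$, and identify $T_{\zeta(v)}M_\C$ with $\p^\C$ by left translation. For $w\in\p$, the induced vector field and the differential of $\zeta$ are
$$
w^\#_{\zeta(v)}=\cosh(\sqrt R)\,w,\qquad \dd\zeta_v(w)=-i\,\frac{\sinh\sqrt R}{\sqrt R}\,w .
$$
Since $\dd\,\mathrm{pr}(w^\#)=w$, we find
$$
4\pi\,\Phi(\zeta(v))(w)=\dd\varphi(-Jw^\#)=\dd f_v\big(\sqrt R\coth(\sqrt R)\,w\big)=\dd f_v(w).
$$
The last equality holds because $f$ is $L$-invariant, so that $\dd f_v$ vanishes on $\mathrm{im}\,R\subset[\mathfrak l,v]$.

It follows that the Hessian of $f$ is non-degenerate everywhere. As $f$ has a minimum, the Hessian is positive definite. Thus $\dd f$ is an open embedding, and $F(v)=\lim_{s\to\infty}f(sv)/(4\pi s)$ is convex and $L$-invariant. Convexity of $f$ gives $\dd f_v\leq4\pi F$, so the open set $\Phi(M_\C)$ lies in $D_FM$. Conversely, if $p<F$ on $\p\setminus\lbrace0\rbrace$, then $f-4\pi p$ is proper and bounded below. At its minimum we have $\dd f_v=4\pi p$.
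\end{proof}

\noindent
Call $F$ \emph{algebraic} if it arises from a function $\varphi$ as in Lemma \ref{identify} such that $\dd\dd^c\varphi$ extends to a K\"ahler form on a smooth projective $G$-variety $X\supset M_\C$, in which $X\setminus M_\C$ is a union of smooth divisors.

\begin{Lemma}\label{approx}
Every invariant Finsler metric $F$ is a limit of algebraic ones, uniformly on the unit sphere of $\p$.
\end{Lemma}

\begin{proof}
On the closed positive chamber of $\ka$, the function $F$ is the maximum of the dominant linear forms below it. It is therefore approximated there by $F_0=\max_j\lambda_j$, for finitely many rational dominant $\lambda_j\in\ka^*$. We extend $F_0$ to $\p$ by invariance.

Extend $\ka$ to a maximal abelian subalgebra of $\mathfrak k$ with compatible positive roots, and extend $\lambda_j$ by zero on the orthogonal complement of $\ka$. For a suitable integer $N>0$, each $N\lambda_j$ is the highest weight of a unitary representation $\rho_j$ of $K$. With the Hilbert--Schmidt norm, put
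$$
\varphi_0(gH):=\frac{\pi}{N}\log\Big(1+\sum_j\big\Vert\rho_j\big(g\,\vartheta(g)^{-1}\big)\big\Vert^2\Big).
$$
For $v\in\ka$ we have $\Vert\rho_j(\exp(-2iv))\Vert^2=\sum_\mu e^{4\mu(v)}$, summed over the weights of $\rho_j$. Hence $\varphi_0\circ\zeta=4\pi F_0+O(1)$.

The form $\dd\dd^c\varphi_0$ is a positive multiple of the pullback of a Fubini--Study form under an equivariant map from $M_\C$ to a projective space. Take the projective closure of a closed equivariant embedding of $M_\C$ into a $G$-module. By equivariant blow-ups with centers in the boundary, we obtain a smooth projective $G$-variety $X$ to which this map extends, and whose boundary is a union of smooth divisors. The boundary supports an effective very ample divisor $D$.

The sections of $\mathcal O(D)$ form a $G$-module of functions on $M_\C$ which contains the constants. Choose a basis $(s_k)$ that is orthonormal for a $K$-invariant inner product, and put $\varphi_1:=\log\sum\vert s_k\vert^2$. Then $\dd\dd^c\varphi_1$ extends to a K\"ahler form on $X$. Decomposing into weight spaces of $\ka$ gives $\varphi_1\circ\zeta=4\pi F_1+O(1)$, with $F_1\geq0$ continuous and positively homogeneous. For every $\delta>0$, the potential $\varphi_0+\delta\varphi_1$ shows that $F_0+\delta F_1$ is algebraic.
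\end{proof}

\subsection{Proof of Theorem \ref{finsler}}
All three quantities in the theorem are monotone in $F$ and scale linearly with $F$. By Lemma \ref{approx} we may assume that $F$ is algebraic. Let $\varphi$ and $(X,\omega)$ be as in the definition, so that $(D_FM,\dd\lambda)\cong(M_\C,\omega)$. The tangent space of the toric part is $(\p^\C)^{H^\circ}$, the complexified Euclidean factor. So $\dim X_0\leq1$ and \eqref{formula} applies.

\begin{Lemma}\label{areas}
We have $A(\omega)=\min\lbrace\ell_0(F),\ell_1(F)\rbrace$.
\end{Lemma}

\begin{proof}
We compute areas by Jensen's formula: an end of a curve on which $\varphi=c\log\vert t\vert^2+O(1)$, as $t\to\infty$, contributes $c$.

\smallskip\noindent
\emph{The toric part.} Suppose there is a Euclidean factor. Let $u\in\p$ be the velocity of its prime closed geodesic, parametrized on $[0,1]$. Then $X_0\cap M_\C\cong\C^*$, and $\zeta(ru)$ corresponds to $e^{2\pi r}$. The two ends contribute $F(u)$ and $F(-u)$. So $\omega(X_0)=\ell_1(F)$.

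\smallskip\noindent
\emph{Two-spheres.} A $\vartheta$-invariant subalgebra $\mathfrak{su}(2)\subset\mathfrak k$ that is not contained in $\mathfrak l$ defines a totally geodesic immersion $S^2\to M$. Let $v\in\p$ be the velocity of the image of a great circle, parametrized on $[0,1]$. The immersion complexifies to a map from the quadric $\lbrace w\in\C^3\ \vert\ w^Tw=1\rbrace$ to $M_\C$.

For a tangent vector $y$ of the unit sphere, the point $\zeta(y)$ of the quadric satisfies $\vert w\vert^2=\cosh2\vert y\vert$. The image of $y$ in $\p$ has $F$-length $F(v)\vert y\vert/2\pi$. So $\varphi$ pulls back to $F(v)\log\vert w\vert^2+O(1)$. The rulings $t\mapsto(t,\pm it,1)$ are orbits of unipotent groups and therefore map injectively. They give rational curves through $o$ of area $F(v)$.

\smallskip\noindent
\emph{The inequality $A_H(\omega)\geq\ell_0(F)$.} We may take $T$ to be the complexification of a maximal torus of $L$. By Proposition \ref{smooth}(ii), we have to consider the curves $\exp(\C\xi)\cdot o$ for weight vectors $\xi\in\p^\C$ of weight $\chi\neq0$. The bracket $[\xi,\bar\xi]\in\h$ has weight zero, so it lies in $\mathrm{Lie}(T)$. By invariance of the inner product it is a non-zero multiple of the vector dual to $\chi$. Hence $\xi$, $\bar\xi$ and $[\xi,\bar\xi]$ span the complexification of a subalgebra $\mathfrak{su}(2)$ as above, and our curve is a ruling. Its area is the $F$-length of a contractible closed geodesic.

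\smallskip\noindent
\emph{The inequality $A(\omega)\leq\ell_0(F)$.} For a restricted root $\alpha$ put $v_\alpha:=2\pi\alpha/\vert\alpha\vert^2\in\ka$. This is the velocity of a great circle in the two-sphere defined by a root vector of $\alpha$. So $A(\omega)\leq F(v_\alpha)$. The $v_\alpha$ form a root system with Weyl group $W$. They generate the lattice of all $v\in\ka$ whose geodesic is closed and contractible on $[0,1]$ \cite[Ch.\ VII, \S8]{He}.

Write a non-zero lattice vector as a sum $v=v_1+\dots+v_m$ of vectors $v_\alpha$, with $m$ minimal. All products $\langle v_i,v_j\rangle$ are non-negative, since otherwise $v_i+v_j$ would be a root or zero. So the reflection in $v_1$ sends $v$ to $v-kv_1$ with $k\geq2$. Convexity and $W$-invariance give $F(v-v_1)\leq F(v)$. By induction, $F(v)\geq F(v_m)\geq A(\omega)$.

\smallskip\noindent
Together with \eqref{formula}, these statements prove the lemma.
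\end{proof}

\noindent
\textbf{The upper bound.} Let $\beta$ be as in Lemma \ref{gw}. Since $M_\C$ is affine, a curve through $o$ in this class meets some component $D$ of $X\setminus M_\C$. Then $[D]\cdot\beta>0$, and Theorem \ref{lu}(ii) gives
$$
c_{HZ}(M_\C,\omega)\leq c_{HZ}(X\setminus D,\omega)\leq A(\omega).
$$

\noindent
\textbf{The lower bound.} Let $0<a<A(\omega)=\varepsilon(X,\omega)$ and take $\psi$ from Lemma \ref{pole}. We have to move the ball off the boundary. Fix $\delta>0$ and a closed coordinate ball around $o$ in $M_\C$. Choose $c$ such that $\varphi+\psi+c>(1+\delta)\varphi+1$ on its boundary sphere. Put
$$
u:=\begin{cases}\varphi+\psi+c&\text{inside the ball,}\\ \widetilde{\max}\big(\varphi+\psi+c,\,(1+\delta)\varphi\big)&\text{outside the ball.}\end{cases}
$$
This function is smooth and strictly plurisubharmonic on $M_\C\setminus\lbrace o\rbrace$. The function $\psi$ is bounded away from $o$, while $\varphi\to\infty$ at the boundary of $M_\C$. Hence $u-(1+\delta)\varphi$ vanishes outside a compact set. Lemma \ref{ball} gives $c_G(M_\C,(1+\delta)\omega)\geq a$. Letting $\delta\to0$ and $a\to A(\omega)$, we obtain
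$$
A(\omega)\leq c_G(M_\C,\omega)\leq c_{HZ}(M_\C,\omega)\leq A(\omega).
$$
Theorem \ref{finsler} now follows from Lemma \ref{areas}. \qed

\end{document}
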